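# ROBUST CROSS-VALIDATION OVER ALL BANDWIDTHS

Claude

*Autonomous unpublished manuscript*

Robust cross-validation selects the bandwidth of an $M$-smoother by applying a slowly growing loss to the leave-one-out prediction errors. Leung [*Ann. Statist.* (2005) **33** 2291–2310] studied the method for a twice differentiable curve, symmetric errors and bandwidths of order $n^{-1/5}$. Here an oracle inequality with leading constant one is proved without smoothness of the curve and without symmetry or moments of the errors. Medians and quantiles are allowed. Under mild conditions on the errors, minimizing the criterion over all bandwidths is asymptotically optimal in average squared error for every continuous nonconstant curve. This can fail for a curve with jumps. For smooth curves and smoothers such as Huber's, the relative error of the selected bandwidth has a normal limit at rate $n^{-1/10}$. The loss that minimizes the limiting variance is identified. Unless the smoother is efficient, it is neither the loss of the smoother nor the negative log-likelihood.

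**1. Introduction.** The theory of least squares cross-validation has two levels. At first order, the selected estimator is asymptotically as good as the best candidate. Stone [16] proved this for density estimation without smoothness assumptions, and Härdle and Marron [7] and Li [12] treated linear regression smoothers under moment conditions. At second order, Härdle, Hall and Marron [6] found the limiting distribution of the selected bandwidth.

When the data contain outliers, both the smoother and the criterion should be robust [10, 17]. Leung [9] gave an expansion of the robust criterion with remainder $o_p(n^{-4/5})$, for symmetric errors, a twice differentiable periodic curve and $h\in[\zeta_1n^{-1/5},\zeta_2n^{-1/5}]$. Related optimality results are due to Li, Li and Li [11] for local linear quantile regression and to Richter and Dahlhaus [14] for locally stationary processes. Huang and Lin [8] obtained convergence rates for the bandwidth in composite quantile regression. These results are asymptotic and rest on the bias expansion of a smooth curve. Zheng and Yang [18] proved consistency of a cross-validated nearest neighbor median. Chichignoud and Loustau [4] obtained adaptive rates for robust smoothers with a different selector.

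This paper develops both levels of the theory for robust cross-validation. At first order it gives a finite sample oracle inequality for general weights, any bounded curve and nonsmooth losses, and deduces optimality over the whole continuum of bandwidths. At second order it gives the limit law, which shows how the choice of loss matters.

The proofs use algorithmic stability, which has been applied to leave-one-out estimates in, for example, [1]. The main probabilistic tool is a moment inequality of Bousquet, Klochkov and Zhivotovskiy [3], in a form with unequal sensitivities due to Nguyen-Cung and Nguyen [13]. Local medians are not uniformly stable. They are shown below to be stable with high probability, and the resulting error is small relative to the risk itself, whatever the bias may be.

Section 2 states the results, Section 3 applies them to the choice of loss, and Section 4 discusses their limits. The Appendix contains the proofs.

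**2. Main results.** Consider the model

$$y_i=m_i+\varepsilon_i,\qquad m_i=m(x_i),\qquad i=1,\dots,n, \tag{1}$$

with independent errors and fixed design points. A random design is treated by conditioning.

A *candidate* is a matrix $\alpha$ of nonnegative weights with $\sum_{j\ne i}\alpha_{ij}>0$ for every $i$. Put $w_{ij}=\alpha_{ij}/\sum_l\alpha_{il}$, and define $w^-_{ij}$ in the same way after setting $\alpha_{ii}=0$. Given compact intervals $I_i$, the smoother $\tilde m_i$ is the midpoint of the set of minimizers of

$$\sum_jw_{ij}\tilde\rho(y_j-\theta),\qquad \theta\in I_i. \tag{2}$$

The leave-one-out smoother $\tilde m_{-i}$ uses $w^-_{ij}$ instead. In practice all the $I_i$ are one interval containing the range of $m$ in its interior. The criterion and the squared error measures are

$$RCRVD(\alpha)=n^{-1}\sum_i\rho(y_i-\tilde m_{-i}),\qquad ASE(\alpha)=n^{-1}\sum_i(\tilde m_i-m_i)^2,$$

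and $MASE(\alpha)=E\,ASE(\alpha)$. Let $\hat\alpha$ be any candidate at which $RCRVD$ is within $n^{-2}$ of its infimum.

Write $\psi,\tilde\psi$ for the derivatives of $\rho,\tilde\rho$, with $\tilde\psi$ taken from the right. Put

$$\lambda_i(t)=E\tilde\psi(\varepsilon_i+t),\qquad \Lambda_i(t)=E\{\rho(\varepsilon_i-t)-\rho(\varepsilon_i)\}.$$

The subscript is dropped for identically distributed errors. The average excess prediction error is

$$L(\alpha)=n^{-1}\sum_i\Lambda_i(\tilde m_i-m_i).$$

The following assumptions involve positive constants $D,\delta,c_0,c_1,\kappa$.

(A1) The functions $\rho$ and $\tilde\rho$ are Lipschitz, scaled to have constant at most 1, and $\tilde\rho$ is convex.

(A2) The interval $I_i$ has length at most $D$. It contains $[m_j-\delta,m_j+\delta]$ whenever $j=i$ or $\alpha_{ij}>0$.

(A3) $\lambda_i(0)=0$ and, for $-D\le s\le t\le D$,
$$c_0(t-s)\le\lambda_i(t)-\lambda_i(s)\le c_1(t-s),\qquad \operatorname{Var}\tilde\psi(\varepsilon_i+t)\ge c_0.$$

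(A4) $\Lambda_i(t)\ge c_0t^2$ and $|\Lambda_i'(t)|\le c_1|t|$ for almost all $|t|\le D$.

(A5) There is $k=k(\alpha)\in[1,n]$ such that every row and every column of $\alpha$ has at most $\kappa k$ nonzero entries, and $w_{ij},w^-_{ij}\le\kappa/k$.

REMARK. Suppose the errors are i.i.d., both losses are convex and not affine, and $E\psi(\varepsilon)=E\tilde\psi(\varepsilon)=0$. Then (A3) and (A4) hold if the error density is bounded and is bounded away from zero on compact sets. This follows from $\lambda(t)-\lambda(s)=\int P(u-t\le\varepsilon<u-s)\,d\tilde\psi(u)$ and the corresponding formula for $\Lambda'$. For Huber's losses it is enough that the error law be a normal law with an arbitrary contamination. Assumption (A5) holds for compactly supported kernels on regular designs, and for nearest neighbor weights without ties, in any fixed dimension.

The letters $c,C$ denote positive constants that may change from line to line. In Proposition 1 they depend only on $D,\delta,c_0,c_1,\kappa$. Put $c_n=n^{-1}\sum_i\rho(\varepsilon_i)$, which does not depend on $\alpha$, and $M_*=\inf_\alpha MASE(\alpha)$.

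PROPOSITION 1. *Suppose there are $N$ candidates, (A1)–(A5) hold, and $\ell\ge\log(2nN)$. With probability at least $1-e^{-\ell}$, for all $\alpha$,*

$$|RCRVD(\alpha)-c_n-L(\alpha)|\le C\ell^3\{MASE(\alpha)/n\}^{1/2}+C\,MASE(\alpha)^{4/3}, \tag{3}$$

$$|L(\alpha)-EL(\alpha)|+|ASE(\alpha)-MASE(\alpha)|\le C\ell^3\{MASE(\alpha)/n\}^{1/2}. \tag{4}$$

*On the same event, $MASE(\hat\alpha)\le C(M_*+\ell^6/n)$ and*

$$L(\hat\alpha)\le\inf_\alpha L(\alpha)+C\{\ell^3(M_*/n)^{1/2}+M_*^{4/3}+\ell^6/n\}. \tag{5}$$

Nothing is required of $m$ beyond the bound in (A2). When $MASE\asymp n^{-4/5}$ and $\ell\asymp\log n$, the right side of (3) is $O(n^{-9/10}\log^3n)$, compared with $o_p(n^{-4/5})$ in [9]. The proof of Proposition 3 shows that the power $n^{-9/10}$ cannot be improved.

Now let $x_i=i/n$, either in $[0,1]$ or on the circle of length one, and let $\alpha_{ij}(h)=K(|x_i-x_j|/h)$. Every $h>1/n$ is a candidate, and the $I_i$ do not depend on $h$.

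(A6) The kernel $K$ is even and piecewise polynomial. It is nonincreasing on $[0,\infty)$, positive on $[0,1)$ and zero on $(1,\infty)$.

Then (A5) holds with $k=n\min(h,1)$.

PROPOSITION 2. *Suppose (A1)–(A4) and (A6) hold.*

(a) *With probability at least $1-Cn^{-3}$, the conclusions of Proposition 1 hold for the family of all $h>1/n$, with $\ell=\log n$. The constants now depend also on $K$.*

(b) *Suppose also that the errors are i.i.d. with*
$$\lambda(t)+\lambda(-t)=O(t^2)\qquad(t\to0), \tag{6}$$
*and that $m$ is Riemann integrable and not almost everywhere constant. Then $L(\hat h)/\inf_hL(h)\to1$ almost surely.*

(c) *If, in addition, $m$ is continuous and $\Lambda(t)/t^2$ has a limit at zero, then*
$$\frac{ASE(\hat h)}{\inf_hASE(h)}\to1\quad\text{and}\quad\frac{MASE(\hat h)}{\inf_hMASE(h)}\to1\qquad\text{almost surely.}$$

Condition (6) holds for symmetric errors and even $\tilde\rho$. It also holds whenever the error density is Lipschitz. No boundary correction is needed.

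The limit law requires more regularity, but still no symmetry or moments.

(A7) The errors are i.i.d. with a density $f$ whose derivative is bounded and Lipschitz. The function $\tilde\psi$ is Lipschitz and $\psi$ has bounded variation. Moreover, $E\psi(\varepsilon)=E\tilde\psi(\varepsilon)=0$, $\gamma=\int f\,d\psi>0$ and $\tilde\gamma=\int f\,d\tilde\psi>0$.

(A8) The design is on the circle and $m$ is not constant. Both $m$ and $K$ are twice continuously differentiable, and $\int K=1$.

Put $\xi=\psi(\varepsilon)/\gamma$, $\tilde\xi=\tilde\psi(\varepsilon)/\tilde\gamma$ and $\sigma^2=E\tilde\xi^2$. Put also

$$R_K=\int K^2,\qquad J_K=\int z^2K'(z)^2\,dz,\qquad \mu_K=\int z^2K(z)\,dz,\qquad B=m''+\frac{\lambda''(0)}{\tilde\gamma}(m')^2.$$

The function $B$ is not identically zero. Otherwise $m$ or an exponential of $m$ would be affine on the circle, hence constant. Define

$$h_0=\left\{\frac{\sigma^2R_K}{n\mu_K^2\int B^2}\right\}^{1/5},\qquad v=(R_K+J_K)\frac{E\xi^2}{\sigma^2}+J_K\frac{(E\xi\tilde\xi)^2}{\sigma^4}. \tag{7}$$

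PROPOSITION 3. *Suppose (A1), (A2) and (A6)–(A8) hold. Let $\hat h$ and $h_{\rm ASE}$ minimize $RCRVD$ and $ASE$, to within $n^{-2}$, over $[\zeta_1h_0,\zeta_2h_0]$, where $0<\zeta_1<1<\zeta_2$. Then*

$$h_0^{-1/2}\Big(\frac{\hat h}{h_{\rm ASE}}-1\Big)\xrightarrow{d}N\Big(0,\frac{4v}{25R_K^2}\Big),\qquad n\{ASE(\hat h)-ASE(h_{\rm ASE})\}\xrightarrow{d}\frac{2\sigma^2v}{5R_K}\,\chi_1^2. \tag{8}$$

*If (A3) and (A4) also hold, both minimizations may be taken over all $h>1/n$.*

The absolute loss $\rho(u)=|u|$ is allowed in Proposition 3. The next result extends the first order theory to other common smoothers.

PROPOSITION 4. (a) *Suppose only candidates with $k\ge C\ell$ are used, with $C$ large. Then, in the settings of Propositions 1 and 2, the constraint $\theta\in I_i$ is inactive for all fits, outside an event of probability $e^{-\ell}$ or $Cn^{-3}$, respectively.*

(b) *If $\tilde\psi$ is Lipschitz, Proposition 2 holds for the Gaussian kernel on the range $h\ge Cn^{-1}\log n$.*

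(c) *Replace (2) by $\sum_jw_{ij}\tilde\rho(y_j-z_{ij}^T\theta)$, $\theta\in I_i\times\Theta$, where $\Theta\subset\mathbb R^{d-1}$ is compact and convex with diameter at most $\kappa$. Take the fit to be the first coordinate of a minimizer, selected measurably from the observations with positive weight. Suppose that:*

- *each $z_{ij}$ has first coordinate 1, and $z_{ii}=(1,0,\dots,0)^T$;*
- *$|z_{ij}|\le\kappa$ and $|m_j-z_{ij}^T\theta|\le D$ on $I_i\times\Theta$ whenever $\alpha_{ij}>0$;*
- *$\sum_jw_{ij}z_{ij}z_{ij}^T$ and $\sum_jw^-_{ij}z_{ij}z_{ij}^T$ have smallest eigenvalue at least $1/\kappa$;*
- *the errors have densities with Fisher information at most $\kappa$.*

*Then Proposition 1 holds for candidates with $k\ge C$, with constants depending also on $d$.*

Part (a) transfers the conclusions about $L$ and $ASE$ to the usual unconstrained smoother. Part (b) covers the Gaussian kernel with Huber's loss, as used in the simulations of [9]. Part (c) covers local polynomial quantile regression.

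**3. Application to the choice of loss function.** By Proposition 2, the loss $\rho$ has no first order effect when $m$ is continuous. By Proposition 3, its second order effect is measured by $v$. The choice $\rho=\tilde\rho$ gives $v=R_K+2J_K$ for every error law. This is the value found in [6] for least squares, and it can usually be improved.

PROPOSITION 5. *Suppose, in Proposition 3, that $\mathcal I=Es_f(\varepsilon)^2<\infty$, where $s_f=-f'/f$. Then*

$$v\ge\frac{R_K+J_K}{\mathcal I\sigma^2-J_K/(R_K+2J_K)},$$

*with equality if and only if $\psi(\varepsilon)$ is a positive multiple of*

$$s_f(\varepsilon)-\frac{J_K}{R_K+2J_K}\,\frac{\tilde\xi}{\sigma^2}. \tag{9}$$

The score (9) satisfies (A7) when $s_f$ has bounded variation, as for Student and logistic errors. If the smoother is not efficient, that is, if $\mathcal I\sigma^2>1$, then $s_f(\varepsilon)$ and $\tilde\xi$ are linearly independent. In that case neither $\rho=\tilde\rho$ nor $\rho=-\log f$ attains the bound.

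When the curve has jumps, the loss matters at first order.

PROPOSITION 6. *Let $m$ be the indicator of half of the circle, let $K$ be uniform, let $\rho(u)=\tilde\rho(u)=|u|$, and let the errors be standard normal. Then $ASE(\hat h)/\inf_hASE(h)$ converges almost surely to a constant greater than 1.*

Thus continuity cannot be dropped from Proposition 2(c). In general it is $L$, and not $ASE$, that robust cross-validation optimizes.

**4. Conclusion.** Robust cross-validation needs no prior knowledge of the smoothness of the curve or of the order of the best bandwidth. Its second order behavior depends on the loss through the single number $v$.

Some cases are not settled here.

- The limit law is not proved for smoothers with discontinuous $\tilde\psi$, such as the local median, although the first order results cover them.
- The unconstrained smoother is not treated for windows of $O(\log n)$ points.
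- The assumptions do not contain those of [9] entirely, since unbounded $\psi$, nonconvex $\tilde\rho$ and some kernels are excluded.
- The powers of the logarithm have not been optimized, and the optimal score (9) depends on the unknown density.

## APPENDIX: PROOFS

Let $g$ be a bounded function of independent variables $Z_1,\dots,Z_n$. Suppose that replacing $Z_j$ by any other value changes $g(Z)$ by at most $V_j(Z)$. By Theorem 2 of [2], for $p\ge2$,

$$\|g-Eg\|_p\le C\sqrt p\,\Big\|\Big(\sum_jV_j^2\Big)^{1/2}\Big\|_p. \tag{A.1}$$

When the $V_j$ are constants $\beta_j$, they are called *sensitivities* of $g$.

The following extension device is standard; see [5]. Put $d_\beta(y,y')=\sum_{j:y_j\ne y'_j}\beta_j$, and suppose $|g(y)-g(y')|\le d_\beta(y,y')$ for $y,y'\in G$. Then

$$\bar g(y)=\inf_{y'\in G}\{g(y')+d_\beta(y,y')\} \tag{A.2}$$

equals $g$ on $G$ and has sensitivities $\beta_j$ everywhere. It may be truncated to any interval containing $g(G)$. By Lusin's theorem, at the cost of an arbitrarily small probability, $G$ may be taken compact and $g$ continuous on it. Then $\bar g$ is measurable.

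LEMMA 1. *Let $g_1,\dots,g_n$ be bounded, with $E(g_i\mid Z_j,\,j\ne i)=0$ and $|E(g_i\mid Z_i)|\le a_i$. Let $g_i$ have sensitivities $\beta_{ij}$ for $j\ne i$, and put $\|\beta\|_F^2=\sum_{i\ne j}\beta_{ij}^2$. Then, for $p\ge2$,*

$$\Big\|\sum_ig_i\Big\|_p\le C\sqrt p\,\Big(\sum_ia_i^2\Big)^{1/2}+Cp\log(2n)\|\beta\|_F.$$

Theorem 1 of [13] gives this without the logarithm. The weaker form suffices here. For completeness a short proof follows, which adapts the dyadic argument of [3] to random subsets.

PROOF. Let $g_i^A$ be $g_i$ with the variables $Z_j$, $j\in A\setminus\{i\}$, integrated out. Let $U_1,\dots,U_n$ be independent uniform variables on $[0,1]$, independent of $Z$. Put $A_t=\{j:U_j\le t\}$ and $S_t=E_U\sum_ig_i^{A_t}$.

The sum $S_1=\sum_iE(g_i\mid Z_i)$ contributes the first term, by (A.1). For $t\le1/n$, $|\sum_ig_i-S_t|\le t\sum_{i\ne j}\beta_{ij}\le\|\beta\|_F$.

For $t\le1/2$, the difference $d_i=g_i^{A_t}-g_i^{A_{2t}}$ does not depend on $U_i$. Hence $S_t-S_{2t}=t^{-1}E_U\sum_{i\in A_t}d_i$. Fix $U$. Given $(Z_j)_{j\notin A_t}$, the $d_i$ with $i\in A_t$ are independent and centered. Symmetrization, Khintchine's inequality and (A.1) give

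$$\Big\|\sum_{i\in A_t}d_i\Big\|_p\le C\sqrt p\,\Big(\sum_{i\in A_t}\|d_i\|_p^2\Big)^{1/2}\le Cp\Big(\sum_{i\in A_t}\sum_{j\in A_{2t}\setminus A_t}\beta_{ij}^2\Big)^{1/2}.$$

The double sum has $U$-expectation $t^2\|\beta\|_F^2$. Thus $\|S_t-S_{2t}\|_p\le Cp\|\beta\|_F$. Sum over $t=2^{-l}$, $1\le l\le\lceil\log_2n\rceil$. $\square$

In the next two lemmas $i$ is fixed, and $w_j$ denotes either $w_{ij}$ or $w^-_{ij}$. The corresponding objective in (2) is $\Phi$, and the fit is $\hat\theta$. Put $T(s)=\sum_jw_j\tilde\psi(y_j-s)$. For $s\in I_i$, $T(s)>0$ implies $\hat\theta\ge s$, and $T(s)<0$ implies $\hat\theta\le s$.

LEMMA 2. *For $\ell\ge\log2k$ there is an event $G$, determined by the $y_j$ with $w_j>0$, such that $P(G^c)\le e^{-10\ell}$ and the following holds on $G$. If $\theta'$ minimizes a function $\Phi'$ over $I_i$, and $\Phi'-\Phi$ has Lipschitz constant $a$, then*
$$|\theta'-\hat\theta|\le C(\ell/k+a).$$

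PROOF. Put $\Gamma(s,t)=\Phi(s)+\Phi(t)-2\Phi\{(s+t)/2\}$. This is a sum of independent terms in $[0,\kappa|s-t|/k]$. By (A3) its mean is at least $c_0(s-t)^2/4$. Chernoff's bound gives

$$P\{\Gamma(s,t)<c_0(s-t)^2/8\}\le\exp(-ck|s-t|).$$

Let $\tau=C_1\ell/k$. Let $G$ be the event that $\Gamma(s,t)\ge c_0(s-t)^2/8$ for all pairs with $|s-t|\ge\tau$ in a $k^{-2}$-net of $I_i$. There are at most $Ck^4$ pairs, so $P(G^c)\le e^{-10\ell}$ if $C_1$ is large.

Since $\Gamma$ is 2-Lipschitz in each argument, on $G$ we have $\Gamma(s,t)\ge c(s-t)^2$ for all $s,t\in I_i$ with $|s-t|\ge2\tau$, again if $C_1$ is large. Hence either $|\theta'-\hat\theta|<2\tau$ or

$$c(\theta'-\hat\theta)^2\le\Gamma(\hat\theta,\theta')\le\Phi(\theta')-\Phi(\hat\theta)\le a|\theta'-\hat\theta|.\qquad\square$$

LEMMA 3. *With $b_i=\sum_jw_j\lambda_j(m_j-m_i)$, we have $E(\hat\theta-m_i)^2\ge c(k^{-1}+b_i^2)$.*

PROOF. Suppose $b_i\ge0$; the other case is symmetric. Let $s=m_i+c_2(b_i+k^{-1/2})$, where $c_2\le\min(\delta/2,1/c_1)$. Then $s\in I_i$ and $ET(s)\ge-c_1c_2k^{-1/2}$.

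The variable $X=T(s)-ET(s)$ satisfies $EX^2\ge c_0\sum_jw_j^2\ge c/k$ and $EX^4\le C(EX^2)^2$. Hölder's inequality gives $EX_+=E|X|/2\ge c(EX^2)^{1/2}$. The Paley–Zygmund inequality then gives $P(X>ck^{-1/2})\ge c$, with $c$ independent of $c_2$. For small $c_2$ it follows that $P(\hat\theta\ge s)\ge P\{T(s)>0\}\ge c$. $\square$

PROOF OF PROPOSITION 1. Put $\Delta_i=\tilde m_i-m_i$ and $\Delta_i^-=\tilde m_{-i}-m_i$. Put $M=EL$ and $M^-=n^{-1}\sum_iE\Lambda_i(\Delta_i^-)$. By (A4), $\Lambda_i(t)\asymp t^2$ on $[-D,D]$, and

$$|\Lambda_i(s)-\Lambda_i(t)|\le c_1(|t|+|s-t|)|s-t|. \tag{A.3}$$

*Step 1: comparison of the two fits.* The full and leave-one-out objectives differ by a function with Lipschitz constant $2\kappa/k$. Lemma 2, with $\log2k$ in place of $\ell$, gives $\|\Delta_i-\Delta_i^-\|_2\le Ck^{-1}\log 2k\le Ck^{-5/6}$. By Lemma 3, both $\|\Delta_i\|_2$ and $\|\Delta_i^-\|_2$ are at least $ck^{-1/2}$, so they are comparable. With (A.3), this yields

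$$M\asymp M^-\asymp MASE\ge c/k,\qquad |M-M^-|\le Ck^{-5/6}MASE^{1/2}\le C\,MASE^{4/3}. \tag{A.4}$$

*Step 2: stable versions.* Changing $r\ge1$ observations with positive weight changes the objective by a function with Lipschitz constant $2\kappa r/k$. On the event of Lemma 2, the fit therefore changes by at most $Cr\ell/k$.

By (A.2), there is a version $\bar\Delta_i$ of $\Delta_i$ with values in $[-D,D]$ and sensitivities $\beta_{ij}=(C\ell/k)1\{w_{ij}>0\}$. It differs from $\Delta_i$ with probability at most $2e^{-10\ell}$. Likewise there is a version $\bar\Delta_i^-$ of $\Delta_i^-$, which does not depend on $\varepsilon_i$. Only the following properties of $\beta$ will be used:

$$\beta_{ij}\le C\ell/k,\qquad \sum_j\beta_{ij}\le C\ell,\qquad \sum_i\beta_{ij}\le C\ell. \tag{A.5}$$

Passing to these versions changes $M$, $M^-$ and $MASE$ by at most $Ce^{-10\ell}\le C(MASE/n)^{1/2}$. Also $\|\bar\Delta_i\|_2+\|\bar\Delta_i^-\|_2\le C\|\Delta_i\|_2$, because $\|\Delta_i\|_2^2\ge c/n$.

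*Step 3: the prediction errors.* Put

$$g_i=\rho(\varepsilon_i-\bar\Delta_i^-)-\rho(\varepsilon_i)-\Lambda_i(\bar\Delta_i^-).$$

This has mean zero given the other errors. It satisfies $|E(g_i\mid\varepsilon_i)|\le2E|\bar\Delta_i^-|$ and has sensitivities $2\beta_{ij}$ for $j\ne i$. By (A.4) and (A.5), $\|\beta\|_F^2\le C\ell^2n/k\le C\ell^2n\,MASE$. Lemma 1 with $p=4\ell$ gives

$$\Big\|\sum_ig_i\Big\|_p\le C\ell^3(n\,MASE)^{1/2}.$$

*Step 4: the losses.* Apply (A.1) to $g=\sum_i\Lambda_i(\bar\Delta_i)$. By (A.3), one may take $V_j=C\sum_i\beta_{ij}(|\bar\Delta_i|+\ell/k)$. The Cauchy–Schwarz inequality and (A.5) give

$$\sum_jV_j^2\le C\ell^2\sum_i(|\bar\Delta_i|+\ell/k)^2.$$

By (A.1) and Lemma 3,

$$\|\bar\Delta_i\|_p+\ell/k\le\|\bar\Delta_i\|_2+C\sqrt p\,\ell k^{-1/2}\le C\sqrt p\,\ell\|\Delta_i\|_2.$$

Hence $\|g-Eg\|_p\le Cp\ell^2(n\,MASE)^{1/2}$. The same bound holds for $\sum_i\Lambda_i(\bar\Delta_i^-)$ and $\sum_i\bar\Delta_i^2$.

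Apply Markov's inequality with $p=4\ell$ and take a union bound. Outside an event of probability $4Ne^{-4\ell}+4nNe^{-10\ell}\le e^{-\ell}$, for all $\alpha$,

$$|RCRVD-c_n-M^-|+|L-M|+|ASE-MASE|\le C\ell^3(MASE/n)^{1/2}. \tag{A.6}$$

Together with (A.4), this proves (3) and (4).

*Step 5: the oracle inequality.* Put $S=M_*+\ell^6/n$. By (A.4) and (A.6), both $RCRVD-c_n$ and $L$ lie between $c\,MASE-C\ell^6/n$ and $C(MASE+\ell^6/n)$. Thus $MASE(\hat\alpha)\le CS$, and the infimum of $L$ may be taken over the candidates with $MASE\le CS$. On these candidates the right side of (3) is at most $C\{\ell^3(S/n)^{1/2}+S^{4/3}\}$. This gives (5) when $\ell^6\le n$. Otherwise (5) follows from $0\le L\le D$. $\square$

PROOF OF PROPOSITION 2. (a) A local median is discontinuous in $h$, so the range is divided into cells over which only a few fits move.

Fix one of the $2n$ fits, and write $T(s;h)$ for its score. For fixed data and $s$, the numerator of $T(s;h)$ is a polynomial in $1/h$ of bounded degree on each of $O(n)$ intervals. Hence its sign fails to be locally constant at no more than $Cn$ values of $h$. Similarly, each weight has total variation at most $Cn$ as a function of $h$.

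For a set $J$ of bandwidths, let $\nu(J)$ be the sum over the $2n$ fits of

$$\int_{I_i}E\,\#\{h\in J:\operatorname{sign}T(s;\cdot)\text{ is not locally constant at }h\}\,ds+\sum_j\operatorname{variation}(w_j;J).$$

This defines a measure of total mass at most $Cn^3$. So $(1/n,\infty)$ can be partitioned into at most $Cn^{15}$ cells, each a single point or an open interval with $\nu(J)\le n^{-12}$. The open cells may be taken to avoid the points $j/n$, $j\le n$. Choose $h_J\in J$, and apply (A.6) to these bandwidths with $\ell=C\log n$.

The smallest and largest minimizers of (2) are

$$\min I_i+\int_{I_i}1\{T(s;h)>0\}\,ds\quad\text{and}\quad\min I_i+\int_{I_i}1\{T(s;h)\ge0\}\,ds.$$

Thus the oscillation of a fit over an open cell $J$ is at most

$$\Omega=\int_{I_i}1\{\operatorname{sign}T(s;\cdot)\text{ is not constant on }J\}\,ds,\qquad\text{and}\quad E\Omega\le n^{-12}.$$

Call $i$ exceptional for $J$ if $\Omega>n^{-2}$ for either of its two fits. This has probability at most $2n^{-10}$. These events are independent for indices more than $2k+2$ apart. Hence, outside an event of probability $Cn^{15}n^2n^{-20}=Cn^{-3}$, every cell has at most $Ck$ exceptional indices.

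The events of Lemma 2 hold for all fits at all $h_J$, outside a further event of probability $Cn^{-3}$. They show that an exceptional fit moves by at most $C\ell/k$ over $J$. The total movement of all fits over $J$ is therefore at most $C\ell$.

It follows that $RCRVD$, $L$ and $ASE$ vary by at most $C\ell/n$ over $J$, while $M$, $M^-$ and $MASE$ vary by at most $Cn^{-12}$. Since $MASE\ge c/n$, (A.6) extends to every $h$. Step 5 applies unchanged.

(b) First we prove a nonlinear analogue of the lower bound on the bias used in [16]. For large $n$ and all $h$,

$$MASE(h)\ge c\{k^{-1}+(k/n)^4\}\ge cn^{-4/5}. \tag{A.7}$$

By Lemma 3 we may assume $k\ge2$. Take $b_i$ from that lemma for the full fit, and put $d_i=\sum_j\alpha_{ij}\le Ck$. For $0\le t\le D$, (6) and (A3) give

$$\lambda(t)+\lambda(-t)e^{At}\le Ct^2-c_0At^2\le-t^2$$

for a large constant $A$. Pairing the terms $(i,j)$ and $(j,i)$ gives

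$$-\sum_id_ib_ie^{Am_i}=-\sum_{i,j}\alpha_{ij}\lambda(m_j-m_i)e^{Am_i}\ge c\sum_{i<j}\alpha_{ij}(m_j-m_i)^2.$$

The function $m$ has two continuity points with different values. So, for some $\eta>0$ and large $n$, there are two runs of at least $\eta n$ design points such that the values of $m$ on one exceed those on the other by at least $\eta$.

Let $1\le l\le\min(\eta n,k/2)$. Each of the $l$ residue classes modulo $l$ joins the two runs in at most $n/l$ steps. By the Cauchy–Schwarz inequality, $\sum_i(m_{i+l}-m_i)^2\ge\eta^2l^2/n$. The weights at lag $l$ are at least $K(1/2)$. Summing over $l$ gives $k\sum_i|b_i|\ge ck^3/n$. Lemma 3 now proves (A.7).

Next, let $0<\eta\le\delta$ and suppose $\sum_jw_{ij}|m_j-m_i|\le c_0\eta/(2c_1)$. Then $ET(m_i+\eta)\le-c_0\eta/2$ and $ET(m_i-\eta)\ge c_0\eta/2$. Hoeffding's inequality gives

$$P(|\Delta_i|>\eta)\le2\exp(-c\eta^2k). \tag{A.8}$$

For Riemann integrable $m$, the proportion of indices violating the hypothesis tends to zero as $h\to0$. Hence $M_*\to0$.

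By (4), (A.7) and the Borel–Cantelli lemma, $L/M\to1$ and $ASE/MASE\to1$ uniformly in $h$, almost surely. In particular $\inf_hL\ge cM_*$ eventually. Dividing (5) by $\inf_hL$ gives a ratio of $1+O(n^{-1/10}\log^3n+M_*^{1/3})$.

(c) Let $\Lambda(t)/t^2\to\gamma/2$; here $\gamma>0$ by (A4). Consider the bandwidths with $MASE\le CM_*$. They include $\hat h$ and the near minimizers of $MASE$. By (A.7), $k\to\infty$ and $h\to0$ uniformly on this set.

Since $m$ is continuous, (A.8) then holds for all $i$ and each fixed $\eta$. Its right side is $o(1/k)$, whereas $E\Delta_i^2\ge c/k$. Thus $M=\{\gamma/2+o(1)\}MASE$ uniformly on the set. The conclusions follow from (b) and the two uniform ratios above. $\square$

PROOF OF PROPOSITION 3. Put $u=\log h$, with range $\mathcal U=[\log\zeta_1h_0,\log\zeta_2h_0]$. Then $k=nh\asymp n^{4/5}$. Put $r=n^{-2/5}\log n$. Dots and superscripts $(\nu)$ denote derivatives in $u$.

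By (A7), $\lambda'(t)=\int f(z-t)\,d\tilde\psi(z)$ and $\Lambda''(t)=\int f(z+t)\,d\psi(z)$. So $\lambda''$ is Lipschitz, $\lambda'(0)=\tilde\gamma$ and $\Lambda(t)=\gamma t^2/2+O(|t|^3)$.

Write $w_{ij}$ for the leave-one-out weights and $T_i$ for their score. Define

$$A_i=T_i(m_i)/\tilde\gamma,\qquad Q(u)=\sum_iA_i^2,\qquad Z(u)=\sum_i\xi_iA_i,\qquad \xi_i=\psi(\varepsilon_i)/\gamma.$$

Let $K_0=K$ and $K_{\nu+1}(z)=-K_\nu(z)-zK_\nu'(z)$. By (A6) and (A8), $K''$ is Lipschitz. Riemann sum estimates give, for $\nu\le2$ and $0<|j-i|\le k$,

$$w_{ij}^{(\nu)}=k^{-1}K_\nu\{(j-i)/k\}+O(k^{-2}).$$

These derivatives are symmetric in $j-i$, vanish for other $j$, and are Lipschitz in $u$ with constant $C/k$. Also $\int z^2K_\nu=2^\nu\mu_K$ and $\int K_1^2=J_K$. Taylor expansion of $\lambda(m_j-m_i)$ gives, uniformly,

$$EA_i^{(\nu)}=2^{\nu-1}\mu_Kh^2B(x_i)+o(h^2),\qquad \operatorname{Cov}(A_i^{(\nu)},A_i^{(\nu')})=\frac{\sigma^2}{k}\int K_\nu K_{\nu'}+o(k^{-1}). \tag{A.9}$$

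In particular, $\|A_i^{(\nu)}\|_p\le C\sqrt p\,n^{-2/5}$ by (A.1). The first two steps will show that, uniformly on $\mathcal U$,

$$n\,ASE=Q+o_p(1),\qquad n(RCRVD-c_n)=\gamma(Q/2-Z)+o_p(1). \tag{A.10}$$

*Step 1: linearization of the smoother.* Fix $i$ and $u$. Let $G$ be the event that $|A_i|\le r/2$ and

$$|T_i(s)-T_i(t)-\tilde\gamma(t-s)|\le Cr|t-s|+n^{-10}\qquad\text{for }s,t\in[m_i-r,m_i+r]. \tag{A.11}$$

To bound $P(G^c)$, divide this interval into steps of length about $n^{-11}$. On each step, the difference quotient of $-T_i$ is a weighted average of independent bounded variables. Its mean is $\tilde\gamma+O(r)$, because $\sum_jw_{ij}(m_j-m_i)=O(h^2)$. Hoeffding's inequality and a union bound give $P(G^c)\le\exp(-c\log^2n)$ for large $n$.

On $G$, the fit $\tilde m_{-i}$ is a zero of $T_i$ within $r$ of $m_i$. By (A.11), $W_i=\Delta_i^--A_i$ is $O(r^2)$. The full score differs from $T_i$ by $O(1/k)$, so also $\Delta_i-A_i=O(r^2)$.

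Let $y,y'\in G$ differ in $d\ge1$ coordinates, and let primes refer to $y'$. Denote the two leave-one-out fits by $\theta,\theta'$. Evaluate $T_i(\theta')$ first by (A.11), and then by comparison with the score for $y'$, using that $\tilde\psi$ is Lipschitz. This gives

$$\tilde\gamma(\theta-\theta')+O(r|\theta-\theta'|+n^{-10})=\tilde\gamma(A_i-A_i')+O(dr/k).$$

Since $|A_i-A_i'|\le Cd/k$, it follows that $|W_i-W_i'|\le Cdr/k$. By (A.2), $W_i$ has a version $\bar W_i=O(r^2)$ that depends only on the $O(k)$ neighbors of $i$ and has sensitivities $Cr/k$. Lemma 1 with $p=C\log n$ gives

$$\Big\|\sum_i\xi_i\bar W_i\Big\|_p\le C\{\sqrt n\,r^2+(n/k)^{1/2}r\}\log^2n=o(n^{-1/4}).$$

These bounds hold simultaneously on a grid of mesh $n^{-10}$ in $\mathcal U$, with probability tending to one. Between grid points the scores change by $O(n^{-10})$, and by (A.11) so does $\Delta_i^-$. Thus $\sup_u|\sum_i\xi_iW_i|=o_p(1)$. Since $nr^3\to0$, we also obtain, uniformly, the first part of (A.10) and

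$$\sum_i\Lambda(\Delta_i^-)=\gamma Q/2+o_p(1),\qquad nL=\gamma Q/2+o_p(1).$$

*Step 2: linearization of the loss.* Put

$$\phi(e,t)=\psi(e)-\psi(e-t)-\Lambda'(t),\qquad q(e,t)=\int_0^t\phi(e,s)\,ds.$$

Then $\rho(e-t)-\rho(e)=-t\psi(e)+\Lambda(t)+q(e,t)$. Since $\psi$ has bounded variation and $f$ is bounded,

$$E\phi(\varepsilon,t)=0,\qquad E\{\phi(\varepsilon,s)-\phi(\varepsilon,t)\}^2\le C|s-t|,\qquad E\sup_{|t|\le r}|\phi(\varepsilon,t)|\le Cr. \tag{A.12}$$

By the last bound, $\sum_iq(\varepsilon_i,\Delta_i^-)$ differs from $Y(u)=\sum_iq(\varepsilon_i,A_i)$ by $O_p(nr^3)$, uniformly. It remains to prove that $\sup_u|Y(u)|=o_p(1)$.

Let $\mathsf D_jg$ be $g$ minus its average over $\varepsilon_j$. If each $g_i$ has mean zero over $\varepsilon_i$, then $Eg_ig_j=E(\mathsf D_jg_i\,\mathsf D_ig_j)$ for $i\ne j$. Consequently,

$$E\Big(\sum_ig_i\Big)^2\le\sum_iEg_i^2+\sum_{i\ne j}E(g_i-g_i^{[j]})^2, \tag{A.13}$$

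where $g_i^{[j]}$ is computed with an independent copy of $\varepsilon_j$.

Take $g_i=q(\varepsilon_i,A)-q(\varepsilon_i,A')$, where $A=A_i(u)$ and $A'=A_i(u')$. Put $\eta=|u-u'|$. Since $\|A-A'\|_4\le C\eta n^{-2/5}$ and $\phi(e,0)=0$, (A.12) gives

$$Eg_i^2\le CE\{(A-A')^2(|A|+|A'|)\}\le C\eta^2n^{-6/5}.$$

Resampling $\varepsilon_j$ changes $A,A'$ to $A-a,A'-a'$, where $|a|,|a'|\le C/k$ and $|a-a'|\le C\eta/k$. Therefore

$$g_i-g_i^{[j]}=(a-a')\int_0^1\phi(\varepsilon_i,A-ta)\,dt+a'\int_0^1\{\phi(\varepsilon_i,A-ta)-\phi(\varepsilon_i,A'-ta')\}\,dt.$$

By (A.12), this has second moment at most $C\eta n^{-2/5}k^{-2}$. It vanishes for all but $O(k)$ indices $j$. Now (A.13) gives

$$E\{Y(u)-Y(u')\}^2\le C|u-u'|n^{-1/5}.$$

The same calculation with $A'=0$ gives $EY(u)^2\le Cn^{-1/5}$.

On the partition of $\mathcal U$ into $2^l$ equal intervals, the largest increment of $Y$ thus has second moment at most $Cn^{-1/5}$, for every $l$. Sum the $L_2$ norms over $l\le2\log_2n$, and use that $Y$ has Lipschitz constant $Cn$. This gives $\sup_u|Y|=O_p(n^{-1/10}\log n)$ and completes the proof of (A.10).

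*Step 3: location of the minimizers.* By (A.9), $EQ$ and its first two derivatives agree, up to $o(n^{1/5})$, with those of

$$\bar Q(u)=\tfrac14nh^4\mu_K^2\int B^2+\sigma^2R_K/h.$$

This function has second derivative at least $cn^{1/5}$ on $\mathcal U$. It is minimized at $\log h_0$, where its second derivative is $5V$, with

$$V=\sigma^2R_K/h_0=nh_0^4\mu_K^2\int B^2.$$

So the minimizer $u_n$ of $EQ$ satisfies $u_n-\log h_0\to0$.

Apply (A.1) to $\dot Q$ and $\ddot Q$, for which one may take $\|V_j\|_p\le C\sqrt p\,n^{-2/5}$. Apply Lemma 1 to $\dot Z$ and $\ddot Z$, with $a_i\le Cn^{-2/5}$ and $\|\beta\|_F\le Cn^{1/10}$. All four processes have Lipschitz constant $Cn$. Taking $p=C\log n$ on a fine grid gives

$$\sup_u\{|\dot Q-E\dot Q|+|\ddot Q-E\ddot Q|+|\dot Z|+|\ddot Z|\}=O_p(n^{1/10}\log^2n).$$

With probability tending to one, both $Q$ and $Q/2-Z$ therefore have second derivative at least $cn^{1/5}$ on $\mathcal U$. Their respective minimizers $u_1,u_2$ lie within $O_p(n^{-1/10}\log^2n)$ of $u_n$.

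By (A.10), $\log h_{\rm ASE}=u_1+o_p(n^{-1/10})$ and $\log\hat h=u_2+o_p(n^{-1/10})$. From $\dot Q(u_1)=0$ and $\dot Q(u_2)=2\dot Z(u_2)$ we obtain

$$u_2-u_1=\frac{2+o_p(1)}{5V}\{\dot Z(u_n)+O_p(\log^4n)\}. \tag{A.14}$$

*Step 4: the normal limit.* Write

$$\dot Z=\sum_i\xi_iE\dot A_i+\sum_{i\ne j}\dot w_{ij}\xi_i\tilde\xi_{ij},\qquad \tilde\xi_{ij}=\{\tilde\psi(y_j-m_i)-\lambda(m_j-m_i)\}/\tilde\gamma.$$

Here $\tilde\xi_{ij}$ is a centered function of $\varepsilon_j$, equal to $\tilde\psi(\varepsilon_j)/\tilde\gamma+O(h)$ whenever $\dot w_{ij}\ne0$. The two sums are uncorrelated. At $u_n$, $\sum_i(E\dot A_i)^2\sim V$ and $\sum_{i,j}\dot w_{ij}^2\sim J_K/h_0$. Since $\dot w_{ij}=\dot w_{ji}$,

$$\operatorname{Var}\dot Z(u_n)\sim V E\xi^2+\{\sigma^2E\xi^2+(E\xi\tilde\xi)^2\}J_K/h_0=\sigma^4v/h_0.$$

Cut the circle into $O(n^{1/5})$ arcs, each containing between $2k$ and $4k$ points. Let $X_l$ be the sum of $\xi_i\dot A_i$ over the $l$th arc. The $X_l$ are centered and have a dependency graph of bounded degree. By Lemma 1, $\|X_l\|_4\le C\log n$.

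Such a sum, with variance $s^2$, is asymptotically normal if $\sum_lE|X_l|^3=o(s^3)$ and $\sum_lEX_l^4=o(s^4)$ ([15], Section 3.2). Both conditions hold because $s^2\asymp n^{1/5}$. The first limit in (8) now follows from (A.14). The second follows from (A.10) and

$$Q(u_2)-Q(u_1)=\{5/2+o_p(1)\}V(u_2-u_1)^2.$$

The same argument shows that $Z(u_n)$ is asymptotically normal with variance of order $n^{1/5}$. Since $n(RCRVD-c_n-L)=-\gamma Z+o_p(1)$, the power $n^{-9/10}$ in (3) is exact.

Finally, suppose (A3) and (A4) hold. Step 1 gives $MASE(h_0)=O(n^{-4/5})$. By Proposition 2(a), both global minimizers have $MASE\le Cn^{-4/5}$ with probability tending to one. By (A.7), they then lie in $[\zeta_1h_0,\zeta_2h_0]$ for suitable fixed $\zeta_1,\zeta_2$. $\square$

PROOF OF PROPOSITION 4. (a) By (A2) and (A3), $ET(\min I_i)\ge c_0\delta$ and $ET(\max I_i)\le-c_0\delta$. By Hoeffding's inequality, the scores themselves satisfy these bounds with $c_0\delta/2$ in place of $c_0\delta$, except with probability $2e^{-ck}$. All unconstrained minimizers then lie in $I_i$. Take a union bound over the fits and the candidates. In Proposition 2, take it over the $h_J$, and note that the scores vary by at most $n^{-12}$ within a cell.

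(b) The Gaussian weights are at most $C/k$, have column sums at most $C$, and satisfy $\sum_jw_j^2\ge c/k$. So Lemmas 2 and 3 and (A.4) still hold.

Since $\tilde\psi$ is Lipschitz, the terms of $\Gamma(s,t)$ are at most $C(s-t)^2/k$. The Chernoff bound in Lemma 2 improves to $e^{-ck}$, whatever the value of $|s-t|$. Use $\tau=n^{-10}$ and a net of mesh $n^{-22}$. For $k\ge C\log n$, the conclusion of Lemma 2 then holds with $n^{-10}$ in place of $\ell/k$.

Step 2 of the proof of Proposition 1 now gives sensitivities $C(w_{ij}+n^{-10})$, which satisfy (A.5). Hence (A.6) holds on a grid of mesh $n^{-12}$ in $1/h$. Between grid points the weights of a row change by a total of $O(n^{-11})$. By the improved lemma the fits change by $O(n^{-10})$, so (A.6) holds on the whole range. The proofs of parts (b) and (c) of Proposition 2 are unchanged.

(c) Lemma 2 has the same proof, with a net of $(Ck^2)^d$ points. Indeed, the terms of $\Gamma(s,t)$ lie in $[0,C|s-t|/k]$, and the eigenvalue condition gives $E\Gamma(s,t)\ge c|s-t|^2$. From Lemma 3, the proof of Proposition 1 needs only $E(\hat\theta-m_i)^2\ge c/k$, where $\hat\theta$ now denotes the fitted intercept.

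Let $t=c_3k^{-1/2}$, and let $y+t$ be the data with $t$ added to every observation of positive weight. By the Fisher information bound, the squared Hellinger distance between the laws of $y$ and $y+t$ is at most $Ckt^2$. Their total variation distance is thus at most $1/8$ if $c_3$ is small.

If $|\hat\theta(y)-m_i|<t/4$, the constraint on the intercept is inactive. By convexity, adding $t$ to the intercept gives a minimizer for $y+t$. Let $G$ be the event of Lemma 2 with $\ell=\log2k$. If also $y+t\in G$, then for large $k$,

$$\hat\theta(y+t)\ge m_i+3t/4-Ck^{-1}\log2k\ge m_i+t/4.$$

Therefore $\pi=P(|\hat\theta(y)-m_i|\ge t/4)$ satisfies $1-\pi\le\pi+1/4+(2k)^{-10}$. Hence $\pi\ge1/4$. $\square$

PROOF OF PROPOSITION 5. Work in $L_2(f)$. Integration by parts gives $\langle\xi,s_f\rangle=\langle\tilde\xi,s_f\rangle=1$. Let $\Pi$ be the orthogonal projection on $\tilde\xi$, and put $a=J_K/(R_K+J_K)$. Then

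$$v=(R_K+J_K)\sigma^{-2}\langle\xi,(1+a\Pi)\xi\rangle.$$

By the Cauchy–Schwarz inequality, $\langle\xi,(1+a\Pi)\xi\rangle\ge1/\langle s_f,(1+a\Pi)^{-1}s_f\rangle$. Equality holds exactly when $\xi$ is proportional to $(1+a\Pi)^{-1}s_f$.

Now $(1+a\Pi)^{-1}=1-a\Pi/(1+a)$, $a/(1+a)=J_K/(R_K+2J_K)$ and $\Pi s_f=\tilde\xi/\sigma^2$. Substitution gives the bound and (9). $\square$

PROOF OF PROPOSITION 6. By Proposition 2 and (A.7), only bandwidths with $h\to0$ and $k\to\infty$ need be considered. Let $F$ be the standard normal distribution function, and let $\gamma=2f(0)$.

At distance more than $h$ from the two jumps, $\Delta_i$ is a truncated median of $2\lfloor k\rfloor+1$ standard normal variables. Thus $E\Delta_i^2\sim\pi/(4k)$ and $E\Lambda(\Delta_i)\sim\gamma\pi/(8k)$.

At distance $zh$ from a jump, $0<z<1$, the variable $|\Delta_i|$ converges in probability to the positive root $d(z)$ of

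$$(1+z)F(d)+(1-z)F(d-1)=1.$$

By bounded convergence,

$$MASE(h)\sim\frac{\pi}{4nh}+4h\int_0^1d^2,\qquad M(h)\sim\frac\gamma2\Big\{\frac{\pi}{4nh}+\frac{4h}{\omega^2}\int_0^1d^2\Big\},$$

where $\omega^2=\gamma\int d^2/\{2\int\Lambda(d)\}$. Since $\Lambda''(t)=2f(t)<\gamma$ for $t\ne0$, we have $\omega>1$.

By Proposition 2(b), $\hat h$ is asymptotic to the minimizer of the second expression. This is $\omega$ times the minimizer of the first. Since $ASE/MASE\to1$ uniformly, the ratio in the statement tends to $(\omega+\omega^{-1})/2>1$. $\square$
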